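\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\textbf{#1}\enspace\ignorespaces}
\newcommand{\QE}{Q_E}
\newcommand{\Adv}{\operatorname{Adv}^{\pm}}
\newcommand{\DT}{\operatorname{DT}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\NAE}{\mathrm{NAE}}
\newcommand{\PAR}{\mathrm{PARITY}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\pE}{\widetilde{\mathbb E}}
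\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\title{Tight Bounds for Exact Quantum Query Composition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For nonconstant total Boolean functions $f$ and $g$, with $g$ on $m$ bits, we prove
\[
 \Omega\bigl(\deg(f)\deg(g)+Q_E(f)Q(g)\bigr)
 \le Q_E(f\circ g)\le
 O\bigl(m\deg(f)+Q_E(f)Q(g)\bigr).
\]
The upper bound removes the error reduction from the composition theorem
of Chiruvella, Kayal, Mittal, Paraashar, and Saurabh. The two bounds match
for every $f$ whenever $\deg(g)=\Omega(m)$, which includes all symmetric
inner functions and almost all inner functions.

Those authors conjectured that the block size $m$ in their theorem can be
replaced by $Q_E(g)$. We disprove this, even with the deterministic query
complexity of $g$ in place of $Q_E(g)$.

We also show that the recursive powers of a fixed gadget $h$ have exact
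complexity $\Theta_h(\max\{\deg(h),\operatorname{Adv}^{\pm}(h)\}^k)$
whenever the two parameters differ. In particular, recursive not-all-equal
has exact complexity $\Theta((3/\sqrt2)^k)$, and sensitivity can be
$\Omega(Q_E^{3/2})$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}
\label{sec:introduction}

The block composition $f\circ g$ evaluates an inner function $g$ on $n$
disjoint blocks of $m$ bits and passes the answers to an outer function
$f$. Polynomial degree and bounded-error quantum query complexity $Q$ are
multiplicative under this operation, the latter up to constants
\cite{Tal,HLS,Reichardt,LMRSS}. For exact quantum query complexity, the
standard estimates are
\begin{equation}\label{eq:standard}
 \Omega\bigl(\deg(f)\deg(g)+Q(f)Q(g)\bigr)
 \le\QE(f\circ g)\le2\QE(f)\QE(g).
\end{equation}
Pednekar and Podder~\cite{PP} showed that the right-hand side is not always
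tight. Chiruvella, Kayal, Mittal, Paraashar, and
Saurabh~\cite[Theorem~1.2]{CKMPS} then proved, with $D=\deg(f)$, that
\begin{equation}\label{eq:previous}
 \QE(f\circ g)=O\bigl(mD+\QE(f)\,Q_{1/(4D)}(g)\bigr),
\end{equation}
where $Q_\eps$ is the query complexity at error $\eps$. They also
conjectured~\cite[Conjecture~12.1]{CKMPS} the stronger bound
\begin{equation}\label{eq:conjecture}
 \QE(f\circ g)=O\bigl(D\,\QE(g)+\QE(f)\,Q_{1/(4D)}(g)\bigr).
\end{equation}

We ask which parts of~\eqref{eq:previous} are necessary. The small inner
error is not: constant error suffices. The factor $\QE(f)$ is necessary
for every pair of functions. The block size cannot be lowered to $\QE(g)$,
so~\eqref{eq:conjecture} is false.

\subsection{Our results}
Throughout, $f$, $g$, and $h$ are nonconstant total Boolean functions, and
$g$ has $m$ input bits. Implicit constants are absolute unless a subscript
indicates otherwise.

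\begin{theorem}[Composition at constant inner error, Corollary~\ref{cor:upper}]
\label{thm:intro-upper}
For all $f$ and $g$,
\[
 \QE(f\circ g)=O\bigl(m\deg(f)+\QE(f)Q(g)\bigr).
\]
\end{theorem}

The gain over~\eqref{eq:previous} is visible already for search, since
$Q_{1/(4D)}(\OR_m)=\Theta(\sqrt{m\log(4D)})$ when $\log(4D)\le m$
\cite{BCWZ}. The next theorem shows that the second term cannot be reduced
any further.

\begin{theorem}[Lower bound, Theorem~\ref{thm:lower} and Corollary~\ref{cor:tight}]
\label{thm:intro-lower}
For all $f$ and $g$,
\[
 \QE(f\circ g)=\Omega\bigl(\QE(f)Q(g)\bigr).
\]
Consequently, if $\deg(g)=\Omega(m)$, then for every $f$,
\begin{equation}\label{eq:intro-tight}
 \QE(f\circ g)=\Theta\bigl(m\deg(f)+\QE(f)Q(g)\bigr).
\end{equation}
\end{theorem}

This replaces $Q(f)$ by $\QE(f)$ in the lower bound
of~\eqref{eq:standard}. The hypothesis of~\eqref{eq:intro-tight} holds for
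all symmetric functions, all read-once formulas, and almost all functions.
For example,
\[
 \QE(f\circ\OR_m)=\Theta\bigl(m\deg(f)+\sqrt m\,\QE(f)\bigr),
 \qquad
 \QE(f\circ\PAR_m)=\Theta\bigl(m\,\QE(f)\bigr).
\]
For the remaining inner functions, one might hope to replace $m$ by a query
measure of $g$. We write $\DT$ for deterministic query complexity.

\begin{theorem}[A counterexample, Theorem~\ref{thm:counter} and Corollary~\ref{cor:conjecture}]
\label{thm:intro-counter}
There is a constant $c>0$ such that, for every sufficiently large integer
$K$, some total function $g$ satisfies
\[
 \DT(g)=O(K^5),\qquad Q(g)=O(K^4),\qquad
 \QE(f\circ g)=\Theta\bigl(K^5\QE(f)\bigr)
\]
for every $f$ with $\QE(f)\le cK$. In particular, \eqref{eq:conjecture} is
false, even with $\DT(g)$ in place of $\QE(g)$.
\end{theorem}

Thus $g$ has a bounded-error speedup by a polynomial factor, and yet the
best exact algorithm for $f\circ g$ is, up to a constant, to run a decision
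tree for $g$ at every outer query.

One motivation for~\eqref{eq:conjecture} was that it would give the exact
complexity of recursive not-all-equal. That consequence is true, and we
prove it directly.

\begin{theorem}[Recursive functions, Theorem~\ref{thm:recursive} and Corollary~\ref{cor:applications}]
\label{thm:intro-recursive}
If $\deg(h)\ne\Adv(h)$, then
\[
 \QE(h^{\circ k})=\Theta_h\bigl(\max\{\deg(h),\Adv(h)\}^k\bigr).
\]
In particular, $\QE(\NAE_3^{\circ k})=\Theta((3/\sqrt2)^k)$. There are also
total functions with unbounded sensitivity $s=\Theta(\QE^{3/2})$.
\end{theorem}

The exponential rate was found in~\cite[Theorem~6.2]{CKMPS}, with an
overhead polynomial or quasipolynomial in $k$.
Theorem~\ref{thm:intro-recursive} answers Problem~12.2 and the second
question of Problem~12.3 of that paper.

\subsection{Proof strategy}
We treat the input bits as noncommuting reflections. An exact algorithm is
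then, up to constants, the same thing as a low-degree polynomial in these
reflections that has bounded operator norm and takes the right values on
Boolean inputs.

To obtain such a polynomial, we replace each inner answer by an operator
depending on a complex parameter $\lambda$. The coefficient of $\lambda^k$
costs $O(kQ(g))$ queries, and the answer is exact at $\lambda=1$. On Boolean
inputs, the resulting amplitude is a polynomial of degree $O(Dm/Q(g))$ in
$\lambda$, so its series can be truncated without error. The difficulty is
the norm. Adding up the norms of all terms requires each outer query to be
perturbed by only $O(1/\QE(f))$, which forces a small inner error. We
instead choose a deformation that is stationary at $\lambda=1$. The whole
circuit then has norm $\exp(O(\QE(f)|1-\lambda|^2))$ on the unit circle.
A scalar polynomial of degree $O(\QE(f))$ cancels this growth, and a
de la Vall\'ee Poussin mean performs the truncation.

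The same argument gives the lower bound. Conjugation by the exponential of
an adversary matrix changes the value of an inner function while moving
each input bit by only $O(1/\Adv)$. Applied to an algorithm for the
composition, it divides the growth exponent by the adversary bound.

The counterexample has a bounded-error algorithm that is fast because a
system of parity equations is far from satisfiable. This fact has no
low-degree sum-of-squares proof. An exact algorithm with few queries must
therefore also work on a pseudo-assignment satisfying all the equations,
and there the function becomes parity.

\subsection{Relation to previous work}
We take two ideas from~\cite{CKMPS}. The first is to interpolate inner
reflections that act on persistent workspaces, so that the outer amplitude
has low degree in the interpolation parameter. The second is the Taylor
expansion around approximate inner answers, which we use in
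Section~\ref{sec:recursive}. The smooth deformation, its norm estimate, and
its use in a lower bound are new.

The correspondence between algorithms and operator norms goes back to
Arunachalam, Bri\"et, and Palazuelos~\cite{ABP}. The form for free
reflections that we need is due to Gao and Ji~\cite{GJ}, and rests on the
Fej\'er--Riesz theorems of~\cite{KLM,JKLM}. We include a short proof of the
scalar case. Complex variables that count oracle calls are used
systematically by Low~\cite{Low}. Our rotation uses the same block structure
of adversary matrices as the composition theorem of H\o yer, Lee, and
\v Spalek~\cite{HLS}. Sum-of-squares arguments have given exact lower bounds
for symmetric functions~\cite{AIN,YHLZ}; we use the 3XOR
pseudo-expectations of Grigoriev and
Schoenebeck~\cite{Grigoriev,Schoenebeck}. The catalysts of
Section~\ref{sec:recursive} come from Belovs and Yolcu~\cite{BY} and Belovs,
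Jeffery, and Yolcu~\cite{BJY}.

\paragraph{Organization.}
Section~\ref{sec:prelim} sets up the algebraic description of exact
algorithms. Sections~\ref{sec:exchange} and~\ref{sec:lower} prove the upper
and lower bounds. Section~\ref{sec:counter} contains the counterexample, and
Section~\ref{sec:recursive} treats recursive functions.
Section~\ref{sec:conclusion} states what remains open.

\section{Preliminaries}
\label{sec:prelim}

Inputs and outputs are signs, with $-1$ representing true. We identify a
function on $\{\pm1\}^N$ with its multilinear polynomial
$\sum_S\widehat F(S)x_S$, where $x_S=\prod_{j\in S}x_j$. The outer function
$f$ always has $n$ variables and degree $D$.

\subsection{Query complexity and return amplitudes}
A query is the unitary $O_x=\sum_{j=0}^Nx_j\ket j\bra j\otimes I$, where
$x_0=1$. All other gates are input-independent and free. The \emph{return
amplitude} of a circuit $U_x$ is $\bra0U_x\ket0$. We use two standard facts.

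First, computing $F$, applying a phase, and uncomputing gives a circuit with
$2\QE(F)$ queries and return amplitude $F(x)$. Second, if a $T$-query circuit
has return amplitude $F(x)/C$ for a fixed $C\ge1$, then
\begin{equation}\label{eq:amplify}
 \QE(F)=O(CT).
\end{equation}
Indeed, a rotation of an extra qubit lowers the amplitude to
$F(x)\sin(\pi/(2\nu))$ for an odd integer $\nu=O(C)$. Exact amplitude
amplification with $\nu$ calls raises it to $F(x)$~\cite{BHMT}, and a
Hadamard test reads off the sign.

\subsection{Degree and the general adversary bound}
We have $\QE(F)\ge\deg(F)/2$~\cite{BBCMW} and
$\deg(f\circ g)=\deg(f)\deg(g)$~\cite{Tal}. The adversary bound $\Adv(F)$ is
the maximum of $\|\Gamma\|/\max_j\|\Gamma\circ\Delta_j\|$ over nonzero real
symmetric matrices with $\Gamma_{xx'}=0$ whenever $F(x)=F(x')$. Here
$\Gamma\circ\Delta_j$ retains the entries with $x_j\ne x'_j$. It satisfies
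\[
 Q(F)=\Theta(\Adv(F)),\qquad \Adv(f\circ g)=\Adv(f)\Adv(g)
\]
by~\cite{HLS,Reichardt,LMRSS}. By duality~\cite{Reichardt}, there are real
vectors $v_{x,j}$ with
\begin{equation}\label{eq:dual}
 \sum_j\|v_{x,j}\|^2\le\Adv(F),\qquad
 \sum_{j:\,x_j\ne x'_j}\langle v_{x,j},v_{x',j}\rangle=1
 \quad\text{if }F(x)\ne F(x').
\end{equation}

\subsection{Free polynomials}
Let $\cA_N$ be the complex algebra generated by noncommuting variables
$x_1,\ldots,x_N$ subject only to $x_j^2=1$, with adjoint given by
$x_j^*=x_j$. We call its elements \emph{free polynomials}. The reduced
words, in which no two adjacent letters are equal, form a basis. The
\emph{degree} of $P$ is the length of its longest reduced word. Its
\emph{norm} is
\[
 \|P\|=\sup_X\|P(X_1,\ldots,X_N)\|,
\]
where the $X_j$ range over \emph{reflections}, that is, Hermitian unitaries
on a Hilbert space. Degree and norm are defined in the same way for matrices
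over $\cA_N$. Infinite sums are taken in the completion, which is a
$C^*$-algebra. We say that $P$ \emph{represents} a scalar or vector-valued
function $F$ if $P(x)=F(x)$ for all $x\in\{\pm1\}^N$. Reading the entries of
$O_x$ as free variables turns a $T$-query circuit into a unitary matrix over
$\cA_N$ of degree at most $T$.

The following lemma is a truncated form of the GNS construction, familiar
from noncommutative positivity~\cite{HMP}.

\begin{lemma}\label{lem:gns}
Let $\phi$ be a linear functional on free polynomials of degree at most
$2d$. Suppose that $\phi(1)=1$ and $\phi(P^*P)\ge0$ whenever $\deg P\le d$.
Then there are finite-dimensional reflections $X_j$ and a unit vector $\xi$
with $\phi(P)=\langle\xi,P(X)\xi\rangle$ whenever $\deg P\le2d$.
\end{lemma}
\begin{proof}
Let $\cA_{\le d}$ be the space of elements of degree at most $d$. Equip it
with the form $\phi(P^*P')$ and factor out the null vectors. Left
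multiplication by $x_j$ maps the subspace
$\cA_{\le d-1}+x_j\cA_{\le d-1}$ to itself, preserves the form, and squares
to the identity. Extend it by the identity on the orthogonal complement to
obtain $X_j$. Let $\xi$ be the class of $1$. By induction on length,
$w(X)\xi$ is the class of $w$ for every word of length at most $d$. Every
word of length at most $2d$ is $w^*w'$ for two such words.
\end{proof}

The next lemma follows from~\cite[Theorem~1.1]{GJ} and~\eqref{eq:amplify}.
We give a direct proof along the same lines.

\begin{lemma}[From free polynomials to exact algorithms]\label{lem:synthesis}
If a nonconstant Boolean function $F$ is represented by a free polynomial of
degree at most $T$ and norm at most $C$, then $\QE(F)=O(CT)$.
\end{lemma}
\begin{proof}
Let $P$ be this polynomial divided by $2C$, so that $\|P\|<1$.

\proofstep{Completing to a unit column.}
Let $\Sigma$ be the cone of sums $\sum_iP_i^*P_i$ with $\deg P_i\le T$,
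inside the real space of Hermitian elements of degree at most $2T$. For
words $w,w'$ of length at most $T$ and $|\zeta|=1$,
\[
 2-\zeta w^*w'-\bar\zeta w'^*w=(w-\zeta w')^*(w-\zeta w')\in\Sigma.
\]
Hence $1$ is an interior point of $\Sigma$. If $1-P^*P\notin\Sigma$,
separation gives a functional $\phi$ that is nonnegative on $\Sigma$ and has
$\phi(1)=1\le\phi(P^*P)$. Lemma~\ref{lem:gns} then gives
$\|P(X)\xi\|\ge1$, a contradiction. So $P$ is the first entry of a column
$\Psi$ of degree at most $T$ with $\Psi^*\Psi=1$.

Split $\Psi=\Psi_0+\Psi_1$ by parity of word length. The even part of
$\Psi^*\Psi=1$ reads $\Psi_0^*\Psi_0+\Psi_1^*\Psi_1=1$. Adjoin a new free
variable $x_0$ and put $\Psi'=\Psi_0\oplus x_0\Psi_1$. This column satisfies
$\Psi'^*\Psi'=1$, has degree at most $T+1$, and contains only words of even
length. At $x_0=1$, the value $P(x)$ is the sum of two of its entries.

\proofstep{Removing one query at a time.}
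Suppose that a column $\Psi'=\sum_wc_w\otimes w$ has degree $d\ge1$, that
$\Psi'^*\Psi'=1$, and that all its word lengths have the parity of $d$. If
$w,w'$ have length $d$ and different first letters, then $w^*w'$ is reduced
of length $2d$. Its coefficient in $\Psi'^*\Psi'$ is
$\langle c_w,c_{w'}\rangle$, which must vanish. We can therefore choose
orthogonal projections $\Pi_0,\ldots,\Pi_N$ summing to the identity, such
that $\Pi_jc_w=c_w$ for all words of length $d$ starting with $x_j$.

Multiply $\Psi'$ on the left by the reflection $\sum_j\Pi_j\otimes x_j$. The
words of length $d$ lose their first letter, and all other words had length
at most $d-2$. The result satisfies the same hypotheses with smaller degree.
By induction, $\Psi'$ is a product of at most $T+1$ such reflections applied
to a constant unit vector.

On a Boolean input, each factor $\sum_jx_j\Pi_j$ costs one query: record $j$
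coherently, apply $O_x$, and erase $j$. We obtain a circuit with at most
$T+1$ queries and return amplitude $P(x)/\sqrt2=F(x)/(2\sqrt2C)$. Now
apply~\eqref{eq:amplify}.
\end{proof}

\section{Exchanging the inner function}
\label{sec:exchange}

Both composition bounds come from one statement. It converts an exact
algorithm for $f\circ h$ into an exact algorithm for $f\circ g$, rescaling
the cost by the ratio of the bounded-error inner complexities.

\begin{theorem}[Exchange of inner functions]\label{thm:exchange}
For all nonconstant total $f$, $g$, and $h$, with $g$ on $m$ bits,
\[
 \QE(f\circ g)=O\!\left(m\deg(f)+\frac{Q(g)}{Q(h)}\,\QE(f\circ h)\right).
\]
\end{theorem}

Taking $h$ to be a single variable gives Theorem~\ref{thm:intro-upper}.

\begin{corollary}\label{cor:upper}
$\QE(f\circ g)=O(m\deg(f)+\QE(f)Q(g))$.
\end{corollary}

We first prove the truncation lemma. We then encode the value of $g$ in an
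angle, and show how an algorithm for $f\circ h$ can be run on such angles.

\subsection{Truncating a graded series}
For an integer $t\ge1$, a \emph{$t$-graded series} is a power series
$U(\lambda)=\sum_{k\ge0}U_k\lambda^k$ with coefficients in $\cA_N$ such that
\[
 \deg U_k\le tk,\qquad \|U\|_1:=\sum_k\|U_k\|<\infty.
\]
These series form a Banach algebra under $\|\cdot\|_1$, so they can be
substituted into convergent scalar power series. For a Boolean input $x$, we
write $U(\lambda;x)=\sum_kU_k(x)\lambda^k$.

\begin{lemma}[Exact truncation]\label{lem:truncation}
Let $F$ be a nonconstant Boolean function, $U$ a $t$-graded series,
$\tau\ge0$, and $d\ge1$ an integer. Suppose that
\begin{enumerate}
\item $\|U(\lambda)\|\le\exp(\tau|1-\lambda|^2)$ whenever $|\lambda|=1$;
\item for every Boolean $x$, the series $U(\lambda;x)$ is a polynomial of
degree at most $d$, and $U(1;x)=F(x)$.
\end{enumerate}
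Then $\QE(F)=O(t(\tau+d))$.
\end{lemma}
\begin{proof}
On the unit circle,
\[
 \left|\frac{1+\lambda}2\right|^2=1-\frac{|1-\lambda|^2}4
 \le\exp\bigl(-|1-\lambda|^2/4\bigr).
\]
Put $s=\lceil8\tau\rceil$ and $V(\lambda)=((1+\lambda)/2)^sU(\lambda)$. Then
$V$ is $t$-graded and has norm at most one on the circle. Each $V(\lambda;x)$
is a polynomial of degree at most $K=d+s$ with $V(1;x)=F(x)$.

The Fej\'er mean $\Sigma_K=\sum_{k<K}(1-k/K)V_k$ is an average of the values
of $V$ on the circle against a probability density, so $\|\Sigma_K\|\le1$.
Likewise $\|\Sigma_{2K}\|\le1$. Hence
\[
 P=2\Sigma_{2K}-\Sigma_K=\sum_{k<2K}\min\{1,\,2-k/K\}\,V_k
\]
has norm at most $3$ and degree at most $2Kt$. The multiplier equals one for
$k\le K$, and $V_k(x)=0$ for $k>K$. Thus $P$ represents $F$, and
Lemma~\ref{lem:synthesis} applies.
\end{proof}

\subsection{A smooth deformation of the inner function}
Fix an integer $t\ge2Q(g)$ and put $L=\lceil2m/t\rceil$. We decompose $g$
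into pieces whose norms decay as their degrees grow. The last piece is the
only place where the whole block is read.

\begin{lemma}\label{lem:smooth}
There are Hermitian $\beta_1,\ldots,\beta_L\in\cA_m$ whose sum represents
$g$, with
\[
 \deg\beta_k\le tk,\qquad \sum_{k=1}^Lk^2\|\beta_k\|\le\kappa,
\]
where $\kappa$ is an absolute constant.
\end{lemma}
\begin{proof}
Let $B$ be the unitary matrix over $\cA_m$ given by an optimal bounded-error
algorithm for $g$, and let $Z_{\mathrm{out}}$ be the sign of its output. The
bias $a=\bra0B^*Z_{\mathrm{out}}B\ket0$ is Hermitian, has norm at most one
and degree at most $t$, and satisfies $g(x)a(x)\in[1/3,1]$ on Boolean inputs.

Fix an odd $C^\infty$ function $\psi$ on $[-1,1]$ that equals $1$ on
$[1/3,1]$, so that $\psi(a(x))=g(x)$. Expand $\psi=\sum_{k\ge1}c_kT_k$ in
Chebyshev polynomials. The $c_k$ are the cosine coefficients of the smooth
periodic function $\psi(\cos\varphi)$, so $\kappa=\sum_kk^2|c_k|$ is finite.
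For $k<L$, put $\beta_k=c_kT_k(a)$. Its norm is at most $|c_k|$.

It remains to represent the tail $\omega(u)=\sum_{k\ge L}c_kT_k(a(u))$. For
$u\in\{\pm1\}^m$, let
\[
 \Pi_u=\frac{1+u_mx_m}2\cdots\frac{1+u_1x_1}2,\qquad
 \beta_L=\sum_u\omega(u)\,\Pi_u^*\Pi_u.
\]
Summing over $u_m,\ldots,u_1$ in turn gives $\sum_u\Pi_u^*\Pi_u=1$. Hence
$\|\beta_L\|\le\max_u|\omega(u)|\le\sum_{k\ge L}|c_k|$. Finally, $\beta_L$ is
Hermitian, represents $\omega$, and has degree at most $2m\le tL$.
\end{proof}

\begin{lemma}[The inner value as an angle]\label{lem:angle}
There are an absolute integer constant $C_0$ and a $t$-graded series $\theta$
over $\cA_m$ such that
\begin{enumerate}
\item $\|\theta\|_1\le C_0$, the element $\theta(1)$ is Hermitian, and
$\|\theta(\lambda)-\theta(1)\|\le C_0|1-\lambda|^2$ for $|\lambda|\le1$;
\item for every Boolean $x$, the function $\cos\theta(\lambda;x)$ is a
polynomial in $\lambda$ of degree at most $C_0L$, with value $g(x)$ at
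$\lambda=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an odd integer $\nu$ for which $\sigma=\sin(\pi/(2\nu))\le1/(6\kappa)$.
Define
\[
 b(\lambda)=\sigma\sum_{k=1}^L(2\lambda^k-\lambda^{2k})\beta_k,\qquad
 \theta(\lambda)=\frac\pi2-\nu\arcsin b(\lambda).
\]
The series $b$ is $t$-graded and $\|b\|_1\le3\sigma\kappa\le1/2$. Since
$\arcsin$ has nonnegative Taylor coefficients, $\theta$ is $t$-graded with
$\|\theta\|_1\le\pi/2+\nu\arcsin(1/2)$. Both $b(1)$ and $\theta(1)$ are
Hermitian.

The weights $2\lambda^k-\lambda^{2k}$ were chosen so that
\[
 b(1)-b(\lambda)=\sigma\sum_k(1-\lambda^k)^2\beta_k.
\]
As $|1-\lambda^k|\le k|1-\lambda|$, this has norm at most
$\sigma\kappa|1-\lambda|^2$. For elements $b,b'$ of norm at most $1/2$, we
have $\|b^l-b'^l\|\le l2^{1-l}\|b-b'\|$. Summing over the Taylor series gives
$\|\arcsin b-\arcsin b'\|\le\arcsin'(1/2)\|b-b'\|$, which completes the first
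item.

Because $\nu$ is odd, $p(y)=\sin(\nu\arcsin y)$ is a polynomial of degree
$\nu$, and $p(\pm\sigma)=\pm1$. Now $\cos\theta(\lambda;x)=p(b(\lambda;x))$,
where $b(\lambda;x)$ has degree at most $2L$ and $b(1;x)=\sigma g(x)$. This
proves the second item.
\end{proof}

\subsection{Rotating the oracle by an adversary matrix}
Let $h$ have $r$ input bits, and put $A=\Adv(h)$. Choose an optimal adversary
matrix with $\|\Gamma\|=1$, so that $\|\Gamma\circ\Delta_j\|\le1/A$. On the
space with basis $\{\pm1\}^r$, let $Z_j$ and $H$ be the diagonal matrices
with entries $u_j$ and $h(u)$. The support condition on $\Gamma$ says that
$H\Gamma=-\Gamma H$. Define
\[
 Z_j(\theta)=e^{-i\theta\Gamma/2}Z_je^{i\theta\Gamma/2}
 =\sum_{l\ge0}M_{j,l}\,\theta^l.
\]
When $\theta$ lies in a $C^*$-algebra, we interpret this as
$\sum_lM_{j,l}\otimes\theta^l$. It is unitary if $\theta$ is Hermitian.

\begin{lemma}\label{lem:rotation}
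If $\|\theta\|,\|\theta'\|\le C$, then
\begin{equation}\label{eq:lipschitz}
 \|Z_j(\theta)-Z_j(\theta')\|\le\frac{e^C}A\,\|\theta-\theta'\|.
\end{equation}
There is also a unit vector $\xi$ such that, for every complex number
$\theta$, the matrices $Z_j(\theta)$ are commuting involutions with
\[
 \bigl\langle\xi,\,h(Z_1(\theta),\ldots,Z_r(\theta))\,\xi\bigr\rangle=\cos\theta.
\]
\end{lemma}
\begin{proof}
We have $[\Gamma,Z_j]=2(\Gamma\circ\Delta_j)Z_j$, which has norm at most
$2/A$. Each further commutator with $\Gamma$ at most doubles the norm. The
coefficient $M_{j,l}$ is $(-i/2)^l/l!$ times the $l$-fold commutator, so
$\|M_{j,l}\|\le1/(A\,l!)$ for $l\ge1$. Combining this with
$\|\theta^l-\theta'^l\|\le lC^{l-1}\|\theta-\theta'\|$
gives~\eqref{eq:lipschitz}.

Let $v$ be a unit eigenvector of $\Gamma$ with eigenvalue $1$ or $-1$. Then
$Hv$ has the opposite eigenvalue. The unit vector $\xi=(v+Hv)/\sqrt2$
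satisfies $H\xi=\xi$, $\Gamma^2\xi=\xi$, and $\langle\xi,\Gamma\xi\rangle=0$.
For complex $\theta$, the $Z_j(\theta)$ are obtained from the $Z_j$ by a
common similarity. They are therefore commuting involutions, and
\[
 h(Z_1(\theta),\ldots,Z_r(\theta))
 =e^{-i\theta\Gamma/2}He^{i\theta\Gamma/2}=He^{i\theta\Gamma}.
\]
Finally,
$\langle\xi,He^{i\theta\Gamma}\xi\rangle
=\langle\xi,(\cos\theta+i\Gamma\sin\theta)\xi\rangle=\cos\theta$.
\end{proof}

Put $T=\QE(f\circ h)$, and fix a circuit with $2T$ queries whose return
amplitude is $f\circ h$. Adjoin one copy of the above space for each of the
$n$ blocks. Given $\theta_1,\ldots,\theta_n$, replace every query, including
those in the uncomputation, by
\begin{equation}\label{eq:substituted}
 \ket0\bra0\otimes I+\sum_{i\in[n],\,j\in[r]}\ket{i,j}\bra{i,j}\otimes Z_j(\theta_i),
\end{equation}
where $Z_j(\theta_i)$ acts on the $i$th copy. Let
$\Phi(\theta_1,\ldots,\theta_n)$ be the matrix element of the resulting
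product between $\ket0\otimes\xi^{\otimes n}$ and itself.

\begin{lemma}\label{lem:substituted}
For complex numbers or algebra elements $\theta_i$,
\begin{equation}\label{eq:phi-norm}
 \|\Phi(\theta_1,\ldots,\theta_n)\|
 \le\max\bigl\{1,\ \max_{i,j}\|Z_j(\theta_i)\|\bigr\}^{2T}.
\end{equation}
For complex numbers $\theta_i$,
\begin{equation}\label{eq:phi-value}
 \Phi(\theta_1,\ldots,\theta_n)=f(\cos\theta_1,\ldots,\cos\theta_n).
\end{equation}
\end{lemma}
\begin{proof}
The operator~\eqref{eq:substituted} is block diagonal and the other gates are
unitary. This gives~\eqref{eq:phi-norm}.

For complex $\theta_i$, the $nr$ matrices $Z_j(\theta_i)$ are commuting
involutions, so they can be diagonalized simultaneously. On each joint
eigenspace, the product is the original circuit on a Boolean input. Taking
its $\bra0\cdot\ket0$ block on the original registers therefore yields
$f(H_1,\ldots,H_n)$, where $H_i=h(Z_1(\theta_i),\ldots,Z_r(\theta_i))$ acts
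on the $i$th copy. Since $f$ is multilinear and $\xi^{\otimes n}$ is a
product vector, Lemma~\ref{lem:rotation} gives~\eqref{eq:phi-value}.
\end{proof}

\subsection{Combining the ingredients}
\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
Take $t=2Q(g)$. Let $\theta_i(\lambda)$ be the series of
Lemma~\ref{lem:angle} in the variables of the $i$th block of $f\circ g$, and
set
\[
 U(\lambda)=\Phi(\theta_1(\lambda),\ldots,\theta_n(\lambda)).
\]
This is a $t$-graded series over $\cA_{nm}$, since it is a polynomial in the
entries of the matrices $Z_j(\theta_i(\lambda))$.

\proofstep{Growth on the circle.}
Each $\theta_i(1)$ is Hermitian, so $Z_j(\theta_i(1))$ is unitary. By
Lemma~\ref{lem:angle} and~\eqref{eq:lipschitz},
\[
 \|Z_j(\theta_i(\lambda))\|\le1+\frac{C_0e^{C_0}}A|1-\lambda|^2.
\]
Hence~\eqref{eq:phi-norm} gives the first hypothesis of
Lemma~\ref{lem:truncation} with $\tau=2C_0e^{C_0}T/A$.

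\proofstep{Degree on Boolean inputs.}
By~\eqref{eq:phi-value},
\[
 U(\lambda;x)=f\bigl(\cos\theta(\lambda;x^{(1)}),\ldots,
                    \cos\theta(\lambda;x^{(n)})\bigr).
\]
This is a polynomial of degree at most $d=C_0LD$, and its value at
$\lambda=1$ is $(f\circ g)(x)$.

Lemma~\ref{lem:truncation} now gives $\QE(f\circ g)=O(tT/A+tLD)$. We have
$tL\le2m+t\le4m$ and $A=\Theta(Q(h))$, which completes the proof.
\end{proof}

\begin{remark}[Different inner functions]
For inner functions $g_i$ on $m_i$ bits, take $h$ to be a single variable,
$t=2\max_iQ(g_i)$, and $L_i=\lceil2m_i/t\rceil$. The degree in $\lambda$ is
at most $C_0\max_{\widehat f(S)\ne0}\sum_{i\in S}L_i$. Using
$D\le2\QE(f)$, the same proof gives
\[
 \QE(f(g_1,\ldots,g_n))
 =O\Bigl(\max_{\widehat f(S)\ne0}\sum_{i\in S}m_i+\QE(f)\max_iQ(g_i)\Bigr).
\]
This removes the error budgets from~\cite[Proposition~10.1]{CKMPS}.
\end{remark}

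\section{A matching lower bound}
\label{sec:lower}

\begin{theorem}\label{thm:lower}
For all nonconstant total $f$ and $h$,
\[
 \QE(f\circ h)=\Omega\bigl(\QE(f)Q(h)\bigr).
\]
\end{theorem}

Theorem~\ref{thm:exchange} gives this up to an additive loss proportional to
$\deg(f)Q(h)$. We absorb that loss by evaluating $\Phi$ at nonreal angles.

\begin{lemma}\label{lem:degree-lower}
$\QE(f\circ h)=\Omega(\deg(f)Q(h))$.
\end{lemma}
\begin{proof}
Choose $S$ with $|S|=D$ and $\widehat f(S)\ne0$. Fix the variables outside
$S$ arbitrarily. No monomial of $f$ properly contains $S$, so $\widehat f(S)$
is the average of $f(y)y_S$ over the $2^D$ settings of the variables in $S$.
Thus $|\widehat f(S)|\ge2^{-D}$.

The average of $f(4y)y_S$ over $y\in\{\pm1\}^n$ is $4^D\widehat f(S)$. Hence
$|f(4y)|\ge2^D$ for some Boolean $y$. We can solve $\cos\theta_i=4y_i$ with
$\theta_i\in\{0,\pi\}+\sqrt{-1}\,\operatorname{arccosh}4$, and then
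$|\theta_i|\le4$. Comparing with $\theta'=0$ in~\eqref{eq:lipschitz} gives
$\|Z_j(\theta_i)\|\le1+4e^4/A$. By Lemma~\ref{lem:substituted},
\[
 2^D\le|\Phi(\theta_1,\ldots,\theta_n)|\le\exp(8e^4T/A),
\]
where $T=\QE(f\circ h)$ and $A=\Adv(h)$. Therefore $T=\Omega(DA)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Theorem~\ref{thm:exchange} with $g$ a single variable. This gives
\[
 \QE(f)=O\bigl(\deg(f)+\QE(f\circ h)/Q(h)\bigr).
\]
By Lemma~\ref{lem:degree-lower}, the first term is at most a constant times
the second.
\end{proof}

\begin{corollary}\label{cor:tight}
Let $\eta>0$. If $\max\{\deg(g),Q(g)\}\ge\eta m$, then for every $f$,
\[
 \QE(f\circ g)=\Theta_\eta\bigl(m\deg(f)+\QE(f)Q(g)\bigr).
\]
\end{corollary}
\begin{proof}
The upper bound is Corollary~\ref{cor:upper}. The polynomial method and
Lemma~\ref{lem:degree-lower} give the lower bound $\Omega(\eta m\deg(f))$,
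and Theorem~\ref{thm:lower} gives the other term.
\end{proof}

\section{A counterexample to the exact inner correction conjecture}
\label{sec:counter}

\begin{theorem}\label{thm:counter}
There is a constant $c>0$ with the following property. For every sufficiently
large integer $K$, there is a total function $g$ on $K^5+K^6$ bits with
$\DT(g)=O(K^5)$ and $Q(g)=O(K^4)$, such that
\[
 \QE(f\circ g)=\Theta\bigl(K^5\QE(f)\bigr)
\]
for every nonconstant total $f$ with $\QE(f)\le cK$.
\end{theorem}

The input of $g$ has two parts. The first specifies an address, and the
second makes some addresses active. The function outputs the parity of the
first part, provided that its address is active. On every actual input, a
short list containing all active addresses can be found by sampling. Under a
pseudo-expectation, all addresses are active.

\subsection{The construction}
We use the following known consequence of the sum-of-squares lower bound for
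random 3XOR.

\begin{lemma}[Grigoriev~\cite{Grigoriev}, Schoenebeck~\cite{Schoenebeck}]
\label{lem:xor}
There are a constant $\gamma>0$ and an integer $\rho\ge1$ such that the
following holds for all large $N$, with $d=\lfloor\gamma N\rfloor$. There are
$\rho N$ signed cubic monomials $\chi_e$ on $\{\pm1\}^N$, and a real linear
functional $\pE$ on functions of degree at most $2d$, such that
\begin{enumerate}
\item every $y\in\{\pm1\}^N$ violates at least a third of the equations
$\chi_e(y)=1$;
\item $\pE1=1$, and $\pE p^2\ge0$ for real $p$ of degree at most $d$;
\item $\pE[\chi_{e_1}\cdots\chi_{e_s}]=1$ whenever $3s\le d$.
\end{enumerate}
\end{lemma}

Set $\mu=K^3$, $q=K^5$, and $N=Kq$. An \emph{address} is a string
$a\in\{\pm1\}^\mu$. We assign a set $S_a$ of equations to each address. Call
$a$ \emph{active} for $y$ if $y$ satisfies every equation in $S_a$, and
\emph{plausible} if $y$ violates fewer than $\rho q/6$ of them.

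\begin{lemma}\label{lem:sets}
For large $K$, the sets can be chosen so that $|S_a|\le2\rho q$ for all $a$,
and every $y$ has fewer than $50K$ plausible addresses.
\end{lemma}
\begin{proof}
Put each equation in each $S_a$ independently with probability $1/K$. The
expected size is $\rho q$, so the Chernoff bound gives
$\Pr[|S_a|>2\rho q]\le e^{-q/3}$. For a fixed $y$, the expected number of
violated equations in $S_a$ is at least $\rho q/3$. Thus $a$ is plausible
with probability at most $e^{-q/24}$, independently for different addresses.
For large $K$ we have $2^\mu e^{-q/24}\le e^{-q/25}$. A union bound shows
that the construction fails with probability at most
\[
 2^\mu e^{-q/3}+2^N\bigl(2^\mu e^{-q/24}\bigr)^{50K}
 \le2^\mu e^{-q/3}+2^Ne^{-2N}<1.\qedhere
\]
\end{proof}

Split $w\in\{\pm1\}^q$ into $\mu$ groups of $K^2$ bits, and let $\alpha(w)$
be the list of group parities. Define $g(w,y)=\PAR_q(w)$ if $\alpha(w)$ is
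active for $y$, and $g(w,y)=1$ otherwise. Equivalently,
\begin{equation}\label{eq:g}
 g(w,y)=1+\bigl(\PAR_q(w)-1\bigr)\prod_{e\in S_{\alpha(w)}}\frac{1+\chi_e(y)}2.
\end{equation}

\subsection{Algorithms for the inner function}
\begin{lemma}\label{lem:g-upper}
$\DT(g)=O(K^5)$ and $Q(g)=O(K^4)$.
\end{lemma}
\begin{proof}
A decision tree reads $w$ and then checks the equations in $S_{\alpha(w)}$.
This takes at most $q+6\rho q$ queries.

The bounded-error algorithm first checks $6K(\mu+5)=O(K^4)$ independent,
uniformly random equations. It discards every address $a$ for which a sampled
equation in $S_a$ is violated. Active addresses always survive. If $a$ is not
plausible, each sample eliminates it with probability at least
$(\rho q/6)/(\rho N)=1/(6K)$, so it survives with probability at most
$e^{-\mu-5}$. Except with probability $e^{-5}$, therefore, only plausible
addresses survive. If $50K$ or more addresses remain, the algorithm outputs
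$1$.

Otherwise, $g(w,y)=-1$ exactly when some surviving address $a$ of parity $-1$
equals $\alpha(w)$ and is active. For a given $a$, these conditions can be
tested by quantum search over the $\mu$ groups and over $S_a$. The test costs
$O(\sqrt\mu\,K^2+\sqrt q)=O(K^{7/2})$ queries. Search with bounded-error
subroutines~\cite{HMW} evaluates the OR of the $O(K)$ tests using
$O(\sqrt K)$ calls, with error at most $1/10$. The total cost is $O(K^4)$.
\end{proof}

\subsection{Running an exact algorithm on a pseudo-assignment}
\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The upper bounds follow from Lemma~\ref{lem:g-upper}
and~\eqref{eq:standard}. For the lower bound, take $c=\gamma/(24\rho)$ and
put $T=\QE(f\circ g)$. If $T>d$, then $T\ge\gamma Kq\ge(\gamma/c)\,q\,\QE(f)$
and we are done. Assume that $T\le d$.

Give all $n$ blocks the same string $y$, and write
$\mathbf w=(w^{(1)},\ldots,w^{(n)})$. Identifying variables does not increase
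query complexity. Hence some circuit with $2T$ queries has return amplitude
\[
 F(\mathbf w,y)=f\bigl(g(w^{(1)},y),\ldots,g(w^{(n)},y)\bigr).
\]

\proofstep{The pseudo-expectation of the answer.}
Fix $\mathbf w$ and substitute~\eqref{eq:g} into the polynomial of $f$. This
expresses $F(\mathbf w,\cdot)$ as a polynomial in the $\chi_e$ of degree at
most
\[
 2\rho qD\le4\rho cKq=\gamma N/6\le d/3.
\]
By the last item of Lemma~\ref{lem:xor}, applying $\pE$ has the same effect
as setting every $\chi_e$ to one. Thus
\begin{equation}\label{eq:pseudo-value}
 \pE F(\mathbf w,\cdot)=(f\circ\PAR_q)(\mathbf w).
\end{equation}

\proofstep{Implementing the pseudo-expectation.}
For a free polynomial $P$ in $y$ of degree at most $2d$, let $\phi(P)$ be the
value of $\pE$, extended complex-linearly, on the function that $P$
represents. If $\deg P\le d$ and $P$ represents $p_1+ip_2$ with $p_1,p_2$
real, then $\phi(P^*P)=\pE[p_1^2+p_2^2]\ge0$. Lemma~\ref{lem:gns} provides
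reflections $Y_1,\ldots,Y_N$ and a unit vector $\xi$ that realize $\phi$.

Add a register initialized to $\xi$, and replace each $y_j$ in the oracle by
$Y_j$ acting on that register. The new oracle is a query to $\mathbf w$
followed by an input-independent unitary. For fixed $\mathbf w$, the return
amplitude of the original circuit is a free polynomial $P$ in $y$ of degree
at most $2T\le2d$, and it represents $F(\mathbf w,\cdot)$. The new return
amplitude is $\langle\xi,P(Y)\xi\rangle=\phi(P)$, which equals
$(f\circ\PAR_q)(\mathbf w)$ by~\eqref{eq:pseudo-value}.

It follows that $\QE(f\circ\PAR_q)=O(T)$. Since $Q(\PAR_q)=\Omega(q)$,
Theorem~\ref{thm:lower} gives $T=\Omega(q\,\QE(f))$.
\end{proof}

\begin{corollary}\label{cor:conjecture}
For every nonconstant total $f$ of degree $D$, there is a nonconstant total
$g$ with
\[
 \frac{\QE(f\circ g)}{D\cdot\DT(g)+\QE(f)\,Q_{1/(4D)}(g)}
 =\Omega\!\left(\frac{\QE(f)}{D}\right).
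\]
This ratio is unbounded, so~\eqref{eq:conjecture} is false.
\end{corollary}
\begin{proof}
Take $g$ from Theorem~\ref{thm:counter}, for any sufficiently large
$K\ge\QE(f)/c$. By standard error reduction, the denominator is
$O(DK^5+K\cdot K^4\log(4D))=O(DK^5)$. The numerator is $\Omega(K^5\QE(f))$.
The ternary not-all-equal function has degree $2$ and adversary bound
$3/\sqrt2$~\cite{RS}. For $f=\NAE_3^{\circ k}$, we therefore have
$\QE(f)/D=\Omega((3/(2\sqrt2))^k)$, which tends to infinity.
\end{proof}

\begin{remark}[The standard measures do not determine the composition]
\label{rem:no-formula}
Let $g'=\OR_{K^2}\circ\PAR_{K^3}$, and let $g''$ be the product of $g$ and
$g'$ on disjoint inputs. For both $g'$ and $g''$, the measures $\deg$, $\QE$,
and $\DT$ are $\Theta(K^5)$, and $Q$ is $\Theta(K^4)$. Suppose that
$\QE(f)\le cK$. Corollary~\ref{cor:upper} gives
$\QE(f\circ g')=O(K^5\deg(f))$. On the other hand, $g$ is a restriction of
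$g''$, so $\QE(f\circ g'')=\Omega(K^5\QE(f))$. Thus $f$ and the orders of
magnitude of these four inner measures do not determine the order of
magnitude of the composed complexity.
\end{remark}

\section{Exact algorithms for fixed recursive functions}
\label{sec:recursive}

\begin{theorem}\label{thm:recursive}
Fix a nonconstant total $h$ on $r$ bits. Put $\delta=\deg(h)$, $A=\Adv(h)$,
and $E_k=\QE(h^{\circ k})$. If $\delta\ne A$, then
\[
 E_k=\Theta_h\bigl(\max\{\delta,A\}^k\bigr).
\]
If $\delta=A$, then $\delta^k/2\le E_k\le\delta^k\exp(O_h(\sqrt k))$.
\end{theorem}

The case $\delta\ge A$ follows from Corollary~\ref{cor:upper}. When
$A>\delta$, iterating that corollary loses a constant factor at each stage.
We avoid this loss by recursing on a solution of the adversary program, whose
norm composes exactly, and converting it into an algorithm only once.

\subsection{Catalysts of low degree}
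A \emph{catalyst} for a Boolean function $G$ on $N$ bits is a vector-valued
function $w=w_1\oplus\cdots\oplus w_N$ such that, for all inputs $x,x'$,
\begin{equation}\label{eq:catalyst}
 1-G(x)G(x')=\sum_j(1-x_jx'_j)\langle w_j(x),w_j(x')\rangle.
\end{equation}
The function $h$ has a catalyst with $\|w(x)\|^2\le A$. To see this, take the
vectors in~\eqref{eq:dual} and set $w_j(x)=v_{x,j}\otimes\ket{h(x)x_j}$, with
$\ket{+1},\ket{-1}$ orthonormal. When $x_j\ne x'_j$, the second factors agree
precisely if $h(x)\ne h(x')$, which gives~\eqref{eq:catalyst}.

Let $u$ and $w$ be catalysts for $f$ and $G$, and write $z_i=G(x^{(i)})$.
Applying~\eqref{eq:catalyst} twice shows that
\[
 (u*w)_{i,j}(x)=u_i(z)\otimes w_j(x^{(i)})
\]
is a catalyst for $f\circ G$. Its maximum norm is at most the product of the
two maximum norms. Iterating this construction along
$h^{\circ b}=h\circ h^{\circ(b-1)}$ gives a catalyst $u$ for $h^{\circ b}$.
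If $\delta\ge2$, it satisfies
\begin{equation}\label{eq:gadget-catalyst}
 \|u(z)\|^2\le A^b,\qquad
 \deg u\le r(1+\delta+\cdots+\delta^{b-1})\le r\delta^b.
\end{equation}
Here $\deg u$ is the largest ordinary degree of a coordinate of $u$. The bound
holds because the factor contributed by the top gate is a function of $r$
values, each of degree $\delta^{b-1}$.

\begin{lemma}\label{lem:catalyst-step}
Suppose that a catalyst $w$ for $G$ is represented by a column $W$ of free
polynomials, with degree at most $M$ and norm at most $C$. Let $K\ge1$ be an
integer and $\eps=C/\sqrt K$.
\begin{enumerate}
\item $G$ has a representation of degree at most $K+M$ and norm at most
$1+\eps$.
\item Let $u$ be a catalyst for a function on $n$ bits, with $\deg u\le d$
and $\|u(z)\|\le B$ for all Boolean $z$. Then $u*w$ has a representation of
degree at most $(d+1)M+(2n+d)K$ and norm at most $BC(1+\eps)^n$.
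\end{enumerate}
\end{lemma}
\begin{proof}
\proofstep{An approximation with a small explicit error.}
We use the iteration from~\cite{BY,BJY}. Let $\mathcal W$ be the space
containing the values of $w$, and let $O_x$ multiply its $j$th summand by
$x_j$. By~\eqref{eq:catalyst}, the families $1\oplus O_xw(x)$ and
$G(x)\oplus w(x)$ have the same Gram matrix. Some unitary $S$ on
$\mathbb C\oplus\mathcal W$ therefore maps the first family to the second.

On $\mathbb C^K\oplus\mathcal W$, let $S_l$ apply $S$ to the $l$th coordinate
and $\mathcal W$. Put $U=S_KO_x\cdots S_1O_x$, a unitary matrix of free
polynomials of degree at most $K$. Let $\xi$ be the uniform unit vector in
$\mathbb C^K$. On a Boolean input, each step multiplies one coordinate of
$\xi$ by $G(x)$ and restores the catalyst. Thus
\[
 U(x)\bigl(\xi\oplus w(x)/\sqrt K\bigr)=G(x)\xi\oplus w(x)/\sqrt K.
\]
Let $a$ and $\cR$ be the Hermitian parts of $\xi^*U\xi$ and
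$K^{-1/2}\xi^*U(0\oplus W)$. Then $a+\cR$ represents $G$, and
\[
 \|a\|\le1,\quad\deg a\le K,\qquad
 \|\cR\|\le\eps,\quad\deg\cR\le K+M.
\]
This proves the first item.

\proofstep{Multilinear functions of the approximations.}
The columns $V_\pm=\frac12(1\pm U)\xi$ satisfy $V_\pm^*V_\pm=(1\pm a)/2$, so
$V_+\oplus V_-$ is an isometry. Write $V_{\pm,l}$ for their entries. For
columns $P_\pm$ of equal size, the column
$\sum_\pm\sum_lV_{\pm,l}^*P_\pm V_{\pm,l}$ has norm at most
$\max_\pm\|P_\pm\|$ and degree at most $2K+\max_\pm\deg P_\pm$. On Boolean
inputs it equals $\frac{1+a}2P_++\frac{1-a}2P_-$.

Write $a_i$ and $\cR_i$ for the copies of $a$ and $\cR$ on the $i$th block.
Apply the preceding construction once for each block. For every multilinear
vector-valued $v$, this represents $x\mapsto v(a_1(x),\ldots,a_n(x))$ with
degree at most $2nK$ and norm at most $\max_{z\in\{\pm1\}^n}\|v(z)\|$.

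\proofstep{The composed catalyst.}
As in~\cite[Section~3]{CKMPS}, on Boolean inputs we have the exact expansion
\[
 u(z)=\sum_{I\subseteq[n],\ |I|\le d}
 \Bigl(\prod_{i\in I}\cR_i\Bigr)\,(\partial_Iu)(a_1,\ldots,a_n).
\]
On the cube, each partial derivative $\partial_Iu$ is a signed average of
values of $u$, so it has norm at most $B$. The expansion therefore represents
$x\mapsto u(z)$ with degree at most $2nK+d(K+M)$ and norm at most
$B(1+\eps)^n$. Multiply it by the block-diagonal matrix that tensors the
$i$th summand with the copy of $W$ on the $i$th block. That matrix has degree
at most $M$ and norm at most $C$, and the product represents $u*w$.
\end{proof}

\subsection{The recursive construction}
\begin{proof}[Proof of Theorem~\ref{thm:recursive}]
The lower bounds follow from the composition laws for degree and the
adversary bound.

\proofstep{The case $\delta\ge A$.}
Put $e_k=E_k/\delta^k$. Apply Corollary~\ref{cor:upper} with inner function
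$h^{\circ l}$, where $1\le l<k$. For an absolute constant $C\ge1$,
\[
 e_k\le C(r/\delta)^l+C(A/\delta)^le_{k-l}.
\]
Reading the whole input gives $e_j\le(r/\delta)^l$ for $j\le l$. If
$\delta>A$, fix $l$ with $C(A/\delta)^l\le1/2$. Induction then gives
$e_k\le2C(r/\delta)^l$ for all $k$. If $\delta=A$, iterate the recurrence
with $l=\lceil\sqrt k\rceil$ held fixed. This gives
$e_k\le(2C)^{\lceil k/l\rceil}(r/\delta)^l=\exp(O_h(\sqrt k))$.

\proofstep{The case $A>\delta$.}
Here $\delta\ge2$, since a Boolean function of degree one is a signed
variable and has $A=1$. Fix $b$ large enough that
\[
 n=r^b,\qquad d=r\delta^b,\qquad\alpha=A^b
\]
satisfy $4(d+1)\le\alpha$. Let $u$ be the catalyst for $h^{\circ b}$
from~\eqref{eq:gadget-catalyst}. We first treat depths $k=bl$. For
$0\le j\le l$, set
\[
 K_j=\bigl\lceil49n^2\alpha^j2^{l-j}\bigr\rceil.
\]
The factor $2^{l-j}$ makes the approximations at lower levels more accurate.

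A single variable has the constant catalyst $1$, with $M_0=0$ and $C_0=1$.
Lemma~\ref{lem:catalyst-step} successively represents catalysts for
$h^{\circ bj}$ with degree at most $M_j$ and norm at most $C_j$, where
\[
 M_{j+1}=(d+1)M_j+(2n+d)K_j,\qquad
 C_{j+1}=\sqrt\alpha\,C_j(1+\eps_j)^n,\qquad
 \eps_j=C_j/\sqrt{K_j}.
\]
We claim that $C_j\le e\alpha^{j/2}$ for all $j\le l$. If this holds at all
indices $i<j$, then
\[
 \sum_{i<j}n\eps_i\le\frac e7\sum_{i<l}2^{-(l-i)/2}
 \le\frac e{7(\sqrt2-1)}<1,
\]
and so it holds at $j$. The degrees satisfy
\[
 M_l=(2n+d)\sum_{j<l}(d+1)^{l-1-j}K_j
 =O_h\Bigl(\alpha^l\sum_{i\ge1}\bigl(2(d+1)/\alpha\bigr)^i\Bigr)
 =O_h(\alpha^l).
\]
The first item of Lemma~\ref{lem:catalyst-step}, with $K=K_l$, now represents
$h^{\circ bl}$ with degree $O_h(\alpha^l)$ and norm at most $2$. By
Lemma~\ref{lem:synthesis}, $E_{bl}=O_h(A^{bl})$. For other depths, evaluating
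all subtrees of depth $b\lfloor k/b\rfloor$ separately costs a further factor
of at most $r^b$.
\end{proof}

\begin{corollary}\label{cor:applications}
\leavevmode
\begin{enumerate}
\item $\QE(\NAE_3^{\circ k})=\Theta((3/\sqrt2)^k)$.
\item Let $m_k=\lceil(9/8)^k\rceil$ and
$G_k=\NAE_3^{\circ k}\circ\OR_{m_k}$. Then $\QE(G_k)=\Theta((9/4)^k)$, and
the sensitivity of $G_k$ is $\Theta(\QE(G_k)^{3/2})$.
\item For every fixed total $h$, we have
$\QE(h^{\circ k})=O_h(R(h^{\circ k})^2)$, where $R$ is bounded-error
randomized query complexity.
\end{enumerate}
\end{corollary}
\begin{proof}
The first item is the case $\delta=2$, $A=3/\sqrt2$ of
Theorem~\ref{thm:recursive}. The family in the second item is that
of~\cite[Section~8]{CKMPS}. Corollary~\ref{cor:tight} gives
\[
 \QE(G_k)=\Theta\bigl(2^km_k+(3/\sqrt2)^k\sqrt{m_k}\bigr)=\Theta((9/4)^k).
\]
All $3^km_k=\Theta((27/8)^k)$ variables are sensitive at the all-false input,
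and $27/8=(9/4)^{3/2}$.

The third item was proved for $\delta\le A$ in~\cite[Theorem~6.1]{CKMPS}. If
$\delta>A$, Theorem~\ref{thm:recursive} gives $E_k=O_h(\deg(h^{\circ k}))$,
and every total $F$ satisfies $\deg(F)\le9R(F)^2$~\cite[Lemma~6.3]{CKMPS}.
\end{proof}

\section{Conclusion and open problems}
\label{sec:conclusion}

The term $\QE(f)Q(g)$ is present in the exact complexity of every
composition, and the remaining cost is at most $O(m\deg(f))$. This determines
$\QE(f\circ g)$ for inner functions of linear degree. We have not determined
it for all inner functions: our bounds can differ when both $\deg(g)$ and
$Q(g)$ are $o(m)$. Remark~\ref{rem:no-formula} shows that an answer in that
range must involve more than the degree and the query measures considered
here.

\begin{problem}[Inner functions of low degree]
Is there an absolute constant $C$ such that
\[
 \QE(f\circ g)=O\bigl(\deg(f)\deg(g)^C+\QE(f)Q(g)\bigr)
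\]
for all total $f$ and $g$? Corollary~\ref{cor:conjecture} rules out $C=1$.
\end{problem}

For recursive functions, only the case of equal rates remains. There our
overhead is $\exp(O_h(\sqrt k))$, compared with $\exp(O_h(\sqrt{k\log k}))$
in~\cite{CKMPS}.

\begin{problem}[Equal rates]
Does $\QE(h^{\circ k})=\Theta_h(\deg(h)^k)$ hold when $\deg(h)=\Adv(h)$?
\end{problem}

{\small
\begin{thebibliography}{99}

\bibitem{AIN}
A.~Ambainis, J.~Iraids, and D.~Nagaj.
Exact quantum query complexity of $\mathrm{EXACT}^n_{k,l}$.
In \emph{SOFSEM}, 2017.

\bibitem{ABP}
S.~Arunachalam, J.~Bri\"et, and C.~Palazuelos.
Quantum query algorithms are completely bounded forms.
\emph{SIAM J. Comput.}, 48(3), 2019.

\bibitem{BBCMW}
R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca, and R.~de Wolf.
Quantum lower bounds by polynomials.
\emph{J. ACM}, 48(4), 2001.

\bibitem{BJY}
A.~Belovs, S.~Jeffery, and D.~Yolcu.
Taming quantum time complexity.
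\emph{Quantum}, 8:1444, 2024.

\bibitem{BY}
A.~Belovs and D.~Yolcu.
One-way ticket to Las Vegas and the quantum adversary.
arXiv:2301.02003, 2023.

\bibitem{BHMT}
G.~Brassard, P.~H\o yer, M.~Mosca, and A.~Tapp.
Quantum amplitude amplification and estimation.
\emph{Contemp. Math.}, 305, 2002.

\bibitem{BCWZ}
H.~Buhrman, R.~Cleve, R.~de Wolf, and C.~Zalka.
Bounds for small-error and zero-error quantum algorithms.
In \emph{FOCS}, 1999.

\bibitem{CKMPS}
G.~Chiruvella, C.~Kayal, R.~Mittal, M.~Paraashar, and N.~Saurabh.
Exact quantum algorithms for composed Boolean functions.
arXiv:2611.16412, 2026.

\bibitem{GJ}
M.~Gao and Z.~Ji.
Free-reflection quantum signal processing.
arXiv:2612.21570, 2026.

\bibitem{Grigoriev}
D.~Grigoriev.
Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity.
\emph{Theoret. Comput. Sci.}, 259, 2001.

\bibitem{HMP}
J.~W. Helton, S.~McCullough, and M.~Putinar.
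A non-commutative Positivstellensatz on isometries.
\emph{J. Reine Angew. Math.}, 568, 2004.

\bibitem{HLS}
P.~H\o yer, T.~Lee, and R.~\v Spalek.
Negative weights make adversaries stronger.
In \emph{STOC}, 2007.

\bibitem{HMW}
P.~H\o yer, M.~Mosca, and R.~de Wolf.
Quantum search on bounded-error inputs.
In \emph{ICALP}, 2003.

\bibitem{JKLM}
A.~Jindal, I.~Klep, J.~Levenson, and S.~McCullough.
Fej\'er--Riesz factorization for free products.
arXiv:2611.08554, 2026.

\bibitem{KLM}
I.~Klep, J.~Levenson, and S.~McCullough.
Fej\'er--Riesz factorization for positive noncommutative trigonometric polynomials.
arXiv:2511.09267, 2025.

\bibitem{LMRSS}
T.~Lee, R.~Mittal, B.~W. Reichardt, R.~\v Spalek, and M.~Szegedy.
Quantum query complexity of state conversion.
In \emph{FOCS}, 2011.

\bibitem{Low}
G.~H. Low.
Multivariate quantum signal processing.
arXiv:2610.01125, 2026.

\bibitem{PP}
S.~Pednekar and S.~Podder.
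A general composition theorem for approximate degree.
arXiv:2609.30139, 2026.

\bibitem{Reichardt}
B.~W. Reichardt.
Span programs and quantum query complexity: the general adversary bound is
nearly tight for every Boolean function.
In \emph{FOCS}, 2009.

\bibitem{RS}
B.~W. Reichardt and R.~\v Spalek.
Span-program-based quantum algorithm for evaluating formulas.
\emph{Theory Comput.}, 8, 2012.

\bibitem{Schoenebeck}
G.~Schoenebeck.
Linear level Lasserre lower bounds for certain $k$-CSPs.
In \emph{FOCS}, 2008.

\bibitem{Tal}
A.~Tal.
Properties and applications of Boolean function composition.
In \emph{ITCS}, 2013.

\bibitem{YHLZ}
Z.~Ye, Y.~Huang, L.~Li, and S.~Zheng.
A tight lower bound on exact quantum query complexity for symmetric Boolean functions.
arXiv:2612.12924, 2026.

\end{thebibliography}
}
\end{document}
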